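\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Norm}{\mathfrak{N}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\ida}{\mathfrak{a}}
\newcommand{\idb}{\mathfrak{b}}
\newcommand{\idc}{\mathfrak{c}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
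\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\title[A power saving independent of the number field]{A power saving independent of the number field for rational points on a singular cubic surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Manin's conjecture is known for the singular cubic surface $x_0^3=x_1x_2x_3$ over every number field. We prove it with the error term $O(B^{35/36+\eps})$, whose exponent does not depend on the field. No exponent below $17/20$ is valid for all number fields, while $17/20+\eps$ is valid under the generalized Riemann hypothesis. Moreover, the height zeta function has the natural boundary $\Re s=3/4$ over every number field.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $K$ be a number field of degree $d$, and let $S\subseteq\mathbb{P}^3_K$ be the toric cubic surface
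\[x_0^3=x_1x_2x_3.\]
Removing its three lines leaves the open torus $U$, given by $x_0\ne0$. If $\|\cdot\|_v$ is the modulus of the completion $K_v$, then the Weil height of ${\bf x}\in\mathbb{P}^3(K)$ is $H({\bf x})=\prod_v\max_j\|x_j\|_v$. We study the counting function and the height zeta function
\[N(B):=|\{{\bf x}\in U(K)\mid H({\bf x})\le B\}|,\qquad Z(s):=\sum_{{\bf x}\in U(K)}H({\bf x})^{-s}.\]

Manin's conjecture for $S$ follows from the work of Batyrev and Tschinkel on toric varieties \cite{BT1,BT2}. Over $\Q$, other proofs are due to Fouvry \cite{Fouvry}, Heath-Brown and Moroz \cite{HBM}, Salberger \cite{Salberger} and de la Bret\`eche \cite{Breteche}, whose error term is slightly smaller than $B^{7/8}$. De la Bret\`eche and Swinnerton-Dyer \cite{BSD}, also over $\Q$, continued $Z$ to $\Re s>3/4$, studied its natural boundary, and conditionally exhibited a secondary term of order $B^{9/11}$.

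Using universal torsors, Derenthal and Janda \cite{DJ} treated imaginary quadratic fields of class number $1$, and Frei \cite[Theorem 1]{Frei} proved that every $K$ satisfies
\begin{equation}\label{frei}
N(B)=c_KB(\log B)^6+O(B(\log B)^5),
\end{equation}
where, in the usual notation for the invariants of $K$,
\[c_K=\frac{9^{r_1+r_2-1}}{4\cdot6!}\left(\frac{2^{r_1}(2\pi)^{r_2}}{\sqrt{|\Delta_K|}}\right)^9\left(\frac{h_KR_K}{\omega_K}\right)^7\prod_\p\left(1-\frac1{\Norm\p}\right)^7\left(1+\frac7{\Norm\p}+\frac1{\Norm\p^2}\right).\]
Chambert-Loir and Tschinkel \cite{CLT} obtained lower order terms and a power saving for toric varieties over number fields, with an unspecified exponent that depends on $K$. Savings that come from lattice point counting, or from convexity and subconvexity bounds, tend to $0$ as $d$ grows. In this article, we remove this dependence.

\begin{maintheorem}\label{thm1}
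For every number field $K$, there is a polynomial $P_K$ of degree $6$, with leading coefficient $c_K$, such that
\[N(B)=BP_K(\log B)+O(B^{35/36+\eps})\]
for $B\ge e$ and $\eps>0$. The implicit constant depends on $K$ and $\eps$.
\end{maintheorem}

\subsection{The best exponent}
Let $\X$ be the group of unitary Hecke characters of $K$ that are trivial on $\{x\in K_v\mid\|x\|_v=1\}$ for every place $v$. Let $\Theta\ge1/2$ be the supremum of the real parts of the zeros of all $L(s,\chi)$ with $\chi\in\X$.

\begin{maintheorem}\label{thm2}
\begin{enumerate}[(i)]
\item In Theorem \ref{thm1}, the exponent $35/36$ can be replaced by $\max\{17/20,(2+\Theta)/3\}$.
\item Let $K$ be a totally imaginary Abelian number field of degree $d\ge4$. If $N(B)=BP_K(\log B)+O(B^\theta)$, then $\theta\ge17/20-1/(20d)$.
\end{enumerate}
\end{maintheorem}

Hence, the infimum of the exponents that are valid for all number fields lies in $[17/20,35/36]$. It equals $17/20$ under the generalized Riemann hypothesis, and even if only $\Theta\le11/20$ for all $K$. We do not reach this value unconditionally, and over $\Q$ the bound of \cite{Breteche} is stronger than Theorem \ref{thm1}. Proofs of the Riemann hypothesis for Hecke characters of finite order have recently been announced, see \cite{Liu2}. They give $\Theta=1/2$ if $K$ is $\Q$ or imaginary quadratic, but they do not cover $\X$ for any other field. We do not use them.

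Our third result extends the analytic picture of \cite{BSD} to all number fields.

\begin{maintheorem}\label{thm3}
For every number field $K$, the function $Z$ continues meromorphically to $\Re s>3/4$, and the line $\Re s=3/4$ is its natural boundary.
\end{maintheorem}

We start from the Poisson formula of \cite{BT1} and take residues, as in \cite{CLT,BSD}. This splits $Z$ into seven explicit terms. Three of them are integrals over characters of infinite order. To bound them independently of $d$, we need a zero-free half-plane for these characters. For characters of finite order, such half-planes were found by OpenAI \cite{OAI1,OAI2} over $\Q$ and $\Q(\sqrt{-3})$, and by Liu \cite{Liu1} over all number fields. Since these statements do not cover $\X$, Section \ref{sec_zero} contains a proof of the one that we need. Its strategy and its exponent $11/12$ are those of \cite{OAI2}. Theorem \ref{thm2}(i) and Theorem \ref{thm3} do not depend on that section.

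\subsection{More notation}
Implicit constants may depend on $K$ and on $\eps$, which may change from line to line. We always write
\[s=\sigma+i\tau,\qquad w:=1-s,\qquad\omega:=\Re w.\]
Let $\varrho\ge d/2$ be the number of Archimedean places of $K$, and let $d_v$ be their local degrees. At such a place, $\chi\in\X$ has the form $\|\cdot\|_v^{it_v}$ with $t_v=t_v(\chi)\in\R$. We put
\[Q(\chi):=\prod_{v\mid\infty}(1+|t_v|),\qquad C(\chi):=\prod_{v\mid\infty}(1+|t_v|)^{d_v}\le Q(\chi)^2.\]
The group $\X$ is the direct product of $\{\|\cdot\|^{it}\mid t\in\R\}$ and the discrete group $\X_0$ defined by $\sum_vt_v=0$. By Dirichlet's unit theorem and the finiteness of the class group, the set of $\chi$ with $(t_v)_v$ in any given unit cube has bounded Haar measure. So integrals over $\X$ of the slowly varying majorants below are bounded by the corresponding Lebesgue integrals over $\R^\varrho$.

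For $0\ne a<1$, let $\nu(a)$ be the infimum of all $m\ge0$ with $L(1-a,\chi)\ll C(\chi)^m$ for all $\chi\in\X$, and let $\nu(0):=0$. By the three lines theorem, $\nu$ is convex, and the bound with $m=\nu(a)+\eps$ is locally uniform in $a\neq0$. We have $\nu(a)=0$ for $a\le0$, and the functional equation gives
\begin{equation}\label{nu}
\nu(a)\le a/2\quad(0\le a<1),\qquad\nu(a)\le\nu(1-a)+a-1/2\quad(1/2\le a<1).
\end{equation}

\section{Passing to Hecke characters}

\subsection{The Poisson formula}
We identify $U$ with the torus $u_1u_2u_3=1$ by $u_j=x_j/x_0$. Its cocharacter lattice is $\Lambda:=\{n\in\Z^3\mid n_1+n_2+n_3=0\}$, which we equip with the standard bilinear form. The local height of $u$ at $v$ is $e^{\phi(y)}$, where $y=(-\log\|u_j\|_v)_j\in\Lambda_\R$ and $\phi(y):=\max_j(-y_j)$. The set $V:=\{n\in\Lambda\mid\phi(n)=1\}$ consists of the three permutations of $(2,-1,-1)$, called \emph{long}, and the six permutations of $(1,-1,0)$, called \emph{short}.

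Let $\Y:=\Hom(\Lambda,\X)$, and write $\chi^n$ for the value of $\chi\in\Y$ at $n$. For $z\in\Lambda_\C$ and a prime ideal $\p$ of norm $q$, we put $x:=q^{-s}$, $x_n:=\chi^n(\p)q^{-s-\ip nz}$, and
\begin{equation}\label{Gp}
G_\p:=\Big(1-x^3+(1-x)\sum_{n\text{ short}}x_n\Big)\prod_{n\text{ short}}(1-x_n).
\end{equation}
This polynomial has no linear terms. Its quadratic monomials are $xx_n$, $x_n^2$ and $x_nx_{n'}$, each with coefficient $-1$. Let $G_\chi(s,z):=\prod_\p G_\p$ and
\[F_\chi(s,z):=G_\chi(s,z)\prod_{n\in V}L(s+\ip nz,\chi^n)\prod_{v\mid\infty}\frac{s}{\prod_{n\text{ long}}(s+\ip nz+it_v(\chi^n))}.\]

\begin{lemma}\label{poisson}
For a suitable Haar measure and $\sigma>1$, we have $Z(s)=\int_\Y F_\chi(s,0)\,d\chi$.
\end{lemma}

\begin{proof}
The group $\Y$ is dual to the quotient of $U(\mathbb{A}_K)$ by $U(K)$ and the maximal compact subgroup. The Fourier transform of $H^{-s}$ at $\p$ is $\sum_{n\in\Lambda}\chi^n(\p)x^{\phi(n)}$. Adding $(k,k,k)$ maps $\{n\mid\phi(n)\le k\}$ bijectively to the triples of nonnegative integers with sum $3k$. Modulo $3$, such a triple is $(0,0,0)$, $(1,1,1)$, $(2,2,2)$ or a permutation of $(2,0,1)$. Hence,
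\[\frac1{1-x}\sum_{n\in\Lambda}\chi^n(\p)x^{\phi(n)}=\frac{1+x+x^2+\sum_{n\text{ short}}x_n}{\prod_{n\text{ long}}(1-x_n)}.\]
For $v\mid\infty$, let $s_1,s_2,s_3$ be the numbers $s+it_v(\chi^n)$ with $n$ long. Integration over the three cones on which $\phi$ is linear gives a constant multiple of $\sum_{j<k}(s_js_k)^{-1}=3s/(s_1s_2s_3)$. So the global Fourier transform is a constant multiple of $F_\chi(s,0)$, and this is integrable over $\Y$.

The function $H^{-s}$ is continuous and integrable on $U(\mathbb{A}_K)$, and translation by elements of a compact set changes $H$ by bounded factors. Its periodization over $U(K)$ is therefore continuous, and we can apply Fourier inversion.
\end{proof}

\subsection{Seven terms}
Let $\ell_n:=\ip nz-w$, so that $s+\ip nz=1+\ell_n$. At a point $z=w\lambda$ with $\lambda\in\Lambda_\R$, we have
\[s+\ip nz=1-a_nw,\qquad\text{where }a_n:=1-\ip n\lambda.\]
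We say that $\lambda$ has \emph{type} $k$ if it is a permutation of the vector in row $k$ of the following table.
\[\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c}
k&\lambda&a_n\text{ for long }n&a_n\text{ for short }n\\\hline
1&(0,0,0)&1,1,1&1,1,1,1,1,1\\
2&(2,-1,-1)/6&0,\frac32,\frac32&\frac12,\frac12,1,1,\frac32,\frac32\\
3&(1,-1,0)/2&-\frac12,1,\frac52&0,\frac12,\frac12,\frac32,\frac32,2\\
4&(1,1,-2)/3&0,0,3&0,0,1,1,2,2\\
5&(2,-1,-1)/3&-1,2,2&0,0,1,1,2,2\\
6&(1,0,-1)&-2,1,4&-1,0,0,2,2,3\\
7&(1,4,-5)/3&-3,0,6&-2,-1,0,2,3,4
\end{array}\]
Types $2$ and $3$ are the points $n/\ip nn$ on the nine lines $a_n=0$. Types $4$ to $7$ are all the intersection points of these lines: they account for $18+3+6+6$ pairs of lines, and the remaining three pairs are parallel.

Let $F^\lambda_\chi:=F_\chi\prod_{n:\,a_n=0}\ell_n$. We define $Z_k(s)$ as the sum, over all $\lambda$ of type $k$, of
\begin{align*}
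&\int_{\Y^\lambda}F^\lambda_\chi(s,w\lambda)\,d\chi&&\text{if }k\le3,\\
&\sum_\chi(\mathcal{D}_\lambda F^\lambda_\chi)(s,w\lambda)&&\text{if }k=4,\\
&\kappa F^\lambda_1(s,w\lambda)&&\text{if }k\ge5.
\end{align*}
Here, $\Y^\lambda:=\{\chi\in\Y\mid\chi^n=1\text{ whenever }a_n=0\}$, the sum over $\chi$ is finite, $\mathcal{D}_\lambda$ is a differential operator in $z$ with constant coefficients, and $\kappa>0$. These data and the Haar measures are fixed in the proof of Proposition \ref{decomposition}. First, we estimate the $Z_k$. For $\lambda$ of type $k$, let
\[m_k=m_k(\omega):=\sum_{n\in V}\nu(a_n\omega).\]

\begin{lemma}\label{growth}
Assume that $0<\omega<1/4$ and that $m_1$, $m_2$, $m_3-\nu(2\omega)$ are less than $1/2$. Then the above integrals converge absolutely, $Z_1,\dots,Z_5$ are holomorphic, and
\[Z_k(s)\ll|s|^{dm_k+\eps}\quad(k\le4),\qquad Z_5(s)\ll|s|^{dm_5-2\varrho+\eps},\]
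locally uniformly in $\omega$. For $0<\omega<1/6$, the function $Z_6$ is holomorphic, we have $Z_6(s)\ll|s|^{dm_6-2\varrho+\eps}$, and
\begin{equation}\label{Z7}
Z_7(s)=\kappa'\left(\frac{s}{(1+3w)(1-6w)}\right)^\varrho\frac{\prod_{a\in\{-3,-2,-1,2,3,4,6\}}\zeta_K(1-aw)}{\zeta_K(2-7w)\zeta_K(2-8w)}\,G^*(w),
\end{equation}
with $\kappa'>0$ and an absolutely convergent Euler product $G^*$.
\end{lemma}

\begin{proof}
The product $G_\chi(s,w\lambda)$ is absolutely convergent and bounded if $a_n\omega<1/2$ for all short $n$. For type $7$ and $\omega<1/6$, the only monomials of $G_\p$ that can prevent this are $q^{-2+7w}$ and $q^{-2+8w}$. This proves the assertions for $k\ge5$. For $k=4$, we use in addition Cauchy's formula on a polydisc of radius $\eps$ around $w\lambda$.

Let $k\le3$. If $k=3$, the factor with $a_n=2$ is $\zeta_K(1-2w)$, and we take it out of the integral. Let $m<1/2$ be the sum of the remaining $\nu(a_n\omega)$. At a place $v\mid\infty$, let $y_1,y_2,y_3$ be the numbers $a_n\tau+t_v(\chi^n)$ with $n$ long, and let $y:=1+\max|y_j|$. Then $y_1+y_2+y_3=3\tau$, so $y\gg|s|$. Every $n\in V$ is a convex combination of long vectors, so $|a_n\tau+t_v(\chi^n)|\le y$. Hence, the integrand is bounded by the product over $v\mid\infty$ of
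\[\frac{|s|\,y^{d_vm+\eps}}{\prod_j(1+|y_j|)}\ll|s|^{d_vm+3\eps}\sum_{j<l}\big((1+|y_j|)(1+|y_l|)\big)^{-1-\eps},\]
where we used $d_vm<1$. The integral of the last sum over the plane $y_1+y_2+y_3=3\tau$, or over any line in it, is bounded.
\end{proof}

\begin{proposition}\label{decomposition}
There is $\omega_0>0$ such that $Z$ continues to $\omega\le\omega_0$, with no singularity except a pole at $s=1$, and with polynomial growth in vertical strips. For $0<\omega\le\omega_0$, we have $Z=Z_1+\dots+Z_7$.
\end{proposition}

\begin{proof}
Let $\Y_0:=\Hom(\Lambda,\X_0)$. Twisting each $\chi^n$ by $\|\cdot\|^{i\ip ny}$ amounts to replacing $z$ by $z+iy$. So Lemma \ref{poisson} states that, for $\omega<0$ and some $\kappa>0$,
\[Z(s)=\kappa\sum_{\chi\in\Y_0}J_0(F_\chi),\qquad J_c(f):=\frac1{(2\pi)^2}\int_{\Lambda_\R}f(s,c+iy)\,dy,\]
where $dy=d\ip ny\,d\ip{n'}y$ for a basis $n,n'$ of $\Lambda$. We fix $\chi\in\Y_0$ and $0<\eta\le1$, and let $f:=F_\chi e^{\eta\ip zz}$. For small $\omega$ and $\Re z$, the function $f\prod_n\ell_n$ is holomorphic, of rapid decay in $\Im z$ and of polynomial growth in $\tau$. We call such functions \emph{regular}. For $\omega>0$, let $I_n$ be the jump of $J_c$ as $c$ crosses the line $\ip nc=\omega$ at $\omega n/\ip nn$, in the direction of $n$.

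Consider first a function $g/(\ell_n^a\ell_{n'})$, with regular $g$ and independent $n,n'$. Then $J_c$ depends only on the signs of $\Re\ell_n$ and $\Re\ell_{n'}$; we denote its four values by $J^{\pm\pm}$. For $\omega<0$, we have $J_0=J^{++}$. Choosing $\ip nc=\ip{n'}c=2\omega_0$, we see that $J^{++}$ is holomorphic and of polynomial growth for $|\omega|\le\omega_0$. For $\omega>0$, we have $J_0=J^{--}$. If $\ip n{n'}\ne3$, then $\ip n{n'}$ is smaller than both $\ip nn$ and $\ip{n'}{n'}$. Hence $I_n=J^{+-}-J^{--}$, $I_{n'}=J^{-+}-J^{--}$, and
\begin{equation}\label{two_lines}
J^{++}=J_0+I_n+I_{n'}+(J^{++}-J^{+-}-J^{-+}+J^{--}).
\end{equation}
The bracket is the double residue at $\ell_n=\ell_{n'}=0$, which is a derivative of order $a-1$ of $g$. If $\ip n{n'}=3$, with $n$ short, say, then $I_n=J^{++}-J^{-+}$, and \eqref{two_lines} holds without the bracket. Such pairs meet only at points of type $4$.

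We reduce to this case by a partition of unity. For $\lambda$ of type at least $4$, let $p_\lambda(z):=\prod_{n:\,a_n\ne0}(\ip nz-1)$. These polynomials have no common zero. So there are polynomials $e_\lambda$, divisible by $p_\lambda^3$, with $\sum_\lambda e_\lambda=1$. Since $p_{\lambda'}(\lambda)=0$ for $\lambda'\ne\lambda$, the polynomial $1-e_\lambda$ vanishes to order at least $3$ at $\lambda$. For an absolute constant $M$, the function $w^Me_\lambda(z/w)f$ is a regular function divided by $\prod_{n:\,a_n=0}\ell_n$. This product has two factors, except for type $4$. In that case, the two short vectors give coordinates $x,y$ in which its reciprocal is
\[\frac1{xy(2x-y)(2y-x)}=\frac1{x^3}\left(-\frac1{2y}+\frac1{6(2x-y)}+\frac4{3(2y-x)}\right).\]
We apply \eqref{two_lines} to each term and add up. It follows that $w^MJ_0(f)$ continues holomorphically from $\omega<0$ to $|\omega|\le\omega_0$, with polynomial growth. For $\omega>0$, the continuation of $J_0(f)$ is
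\begin{equation}\label{continuation}
J_0(f)+\sum_{n\in V}I_n(f)+\sum_\lambda R_\lambda(f).
\end{equation}

The jump $I_n(f)$ vanishes unless $\chi^n=1$, and then it is the integral of a simple residue along a line. For types $5$ to $7$, the two vectors with $a_n=0$ form a basis of $\Lambda$. Hence, $R_\lambda(f)$ is the value of $F_\chi^\lambda e^{\eta\ip zz}$ at $w\lambda$, which is $0$ unless $\chi=1$. For type $4$, it is a fixed combination of second derivatives of this function. It vanishes unless $\chi^n=1$ for two of the four vectors, which leaves finitely many $\chi$.

Finally, we sum over $\chi$ in finite sets exhausting $\Y_0$ and let $\eta\to0$. On the lines $\omega=\pm\omega_0$, these sums are polynomially bounded, uniformly in $\eta$ and in the finite set, by \eqref{nu} and the proof of Lemma \ref{growth}. After multiplication by $w^M$, the same holds between the lines, by the Phragm\'en--Lindel\"of principle. By dominated convergence and \eqref{continuation}, the limit is $Z/\kappa$ for $\omega<0$ and $(Z_1+\dots+Z_7)/\kappa$ for $\omega>0$. Vitali's theorem completes the proof.
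\end{proof}

\section{Proofs of Theorems 1 and 2}
We deduce both theorems from two lemmata. The first is proved in Section \ref{sec_zero} and the second in Section \ref{sec_aux}.

\begin{lemma}\label{zero_free}
For every number field, we have $\Theta\le11/12$.
\end{lemma}

\begin{lemma}\label{weyl}
We have $\nu(1/2)\le1/6$.
\end{lemma}

Littlewood's argument with the Borel--Carath\'eodory and three circles theorems \cite[Section 14.2]{Titchmarsh} gives $L(\sigma,\chi)^{\pm1}\ll C(\chi)^\eps$ for $\sigma>\Theta$, away from the pole. Thus,
\begin{equation}\label{lindelof}
\nu(a)=0\qquad\text{for }a\le1-\Theta.
\end{equation}

\subsection{The upper bound}
By Lemma \ref{zero_free}, Theorem \ref{thm1} follows from Theorem \ref{thm2}(i). Fix $0<\omega<\min\{3/20,(1-\Theta)/3\}$. Then $\nu(3\omega)=0$, so $m_1=\dots=m_5=0$. By \eqref{nu} and convexity, $\nu(a)\le\max\{(a-3\omega)/2,a-1/2\}$ for $a\ge3\omega$. Hence,
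\[m_6\le m_7=\nu(4\omega)+\nu(6\omega)\le\frac1{10}+\frac25\le\frac\varrho d.\]
Moreover, $2-8\omega>\Theta$, so the reciprocals of the two zeta functions in the denominator of \eqref{Z7} are holomorphic and $O(|s|^\eps)$. By Lemma \ref{growth} and Proposition \ref{decomposition}, the only pole of $Z$ in $\sigma\ge1-\omega$ is $s=1$. In this half-plane $Z$ has polynomial growth, and on its boundary $Z(s)\ll|s|^\eps$.

Define $P_K$ by $BP_K(\log B)=\operatorname{Res}_{s=1}Z(s)B^s/s$. Let $W$ be a smooth majorant or minorant of the characteristic function of $[0,1]$, which differs from it only within distance $1/B$ of $1$ and satisfies $W^{(j)}\ll_jB^j$. Its Mellin transform is $O_A(|s|^{-1}(1+|s|/B)^{-A})$, and it equals $1/s+O(1/B)$ near $s=1$. Mellin inversion and a shift of the contour give
\[\sum_{{\bf x}\in U(K)}W(H({\bf x})/B)=BP_K(\log B)+O(B^{1-\omega+\eps}).\]
The same estimate follows for $N(B)$. The degree and the leading coefficient of $P_K$ are given by \eqref{frei}.\qed

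\subsection{The lower bound}
Let $K$ be as in Theorem \ref{thm2}(ii), so $\varrho=d/2$. Assume that the error term is $O(B^\theta)$ with $\theta<17/20-1/(20d)$. Since $d\ge4$, we can choose
\[\frac3{20}+\frac1{20d}<\omega_1<\omega_2<\min\Big\{1-\theta,\frac16\Big\},\qquad\omega_3:=\frac{10}{47}.\]
Let $h(\omega):=d(10\omega-3/2)$, which exceeds $1/2$ for $\omega\ge\omega_1$, and let $Y:=Z_1+\dots+Z_5$. We will see that $Y$ has to cancel $Z_7$, but is too small to do so.

By Lemmata \ref{zero_free} and \ref{weyl}, \eqref{lindelof}, \eqref{nu} and convexity,
\[\nu(a)\le\frac{2a}5-\frac1{30}\quad\Big(\frac1{12}\le a\le\frac12\Big),\qquad\nu(a)\le\frac{3a}5-\frac2{15}\quad\Big(\frac12\le a\le\frac{11}{12}\Big).\]
At $\omega=\omega_3$, this gives
\begin{gather*}
m_1<0.47,\qquad m_2\le\tfrac{352}{705}<\tfrac12,\qquad m_3-\nu(2\omega_3)<0.45,\\
m_3<0.59,\qquad m_4\le\tfrac{442}{705}<\tfrac{59}{94}=h(\omega_3)/d,\qquad m_5<1.
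\end{gather*}
By Lemma \ref{growth}, $Y$ is holomorphic and of polynomial growth for $\omega_1\le\omega\le\omega_3$, and $Y\ll|s|^{h(\omega_3)-2c}$ on $\omega=\omega_3$, for some $c>0$.

Now let $\omega\in\{\omega_1,\omega_2\}$ and $\tau\in[T,2T]$, with $T\to\infty$. We say \emph{almost always} if a set of $\tau$ of measure $o(T)$ is excluded. Our assumption and Plancherel's theorem imply $\int|Z(s)/s|^2d\tau<\infty$, so $|Z(s)|\le T^{1/2}$ almost always. Also $Z_6\ll1$, since $m_6\le6\omega<1$.

The function $\zeta_K$ is a product of Dirichlet $L$-functions. On a line to the right of $1/2$, the quotient of such a function by a long partial Euler product is close to $1$ in mean square (Bohr and Landau; cf.\ \cite[Chapters IX and XI]{Titchmarsh}). On these lines, $|\zeta_K|=T^{o(1)}$ almost always. The same holds for $G^*$, because it converges absolutely and its factors are analytic, periodic in $\tau$ and not identically zero. We apply the functional equation to $\zeta_K(1-4w)$ and $\zeta_K(1-6w)$ in \eqref{Z7} and obtain $|Z_7|=T^{h(\omega)+o(1)}$ almost always. As $Y=Z-Z_6-Z_7$, the subharmonic function
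\[u:=\frac{\log|Y|}{\log T}-h(\omega)\]
is almost always $o(1)$ on both lines $\omega=\omega_1$ and $\omega=\omega_2$.

On the rectangle $[\omega_1,\omega_3]\times[T,2T]$, the function $u$ is bounded above independently of $T$. We have $u\le-c$ on the side $\omega=\omega_3$, and $\int\max\{u,0\}d\tau=o(T)$ on the side $\omega=\omega_1$. Consider the harmonic measure at $(\omega_2,\tau)$, where $5T/4\le\tau\le7T/4$. It gives mass at least $c'>0$ to the side $\omega=\omega_3$ and mass $o(1)$ to the short sides. Its density at $(\omega_1,\tau')$ is $O(e^{-|\tau-\tau'|})$. Therefore, $u(\omega_2,\tau)\le-cc'/2$ almost always in this range, a contradiction.\qed

\section{Auxiliary results}\label{sec_aux}
A \emph{box} is a set $\{x\in K\otimes\R\mid|x_v|\le R_v\text{ for all }v\mid\infty\}$. Its \emph{size} is $R:=\prod_vR_v^{d_v}$. Multiplication by a unit makes all $R_v$ comparable. As the class group is finite, a box contains $O(R/\Norm\ida)$ nonzero elements, and $\gg1+R/\Norm\ida$ elements in all, of any fractional ideal $\ida$. Each of its translates contains $O(1+R/\Norm\ida)$ elements.

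For a fixed real function $W\in C_c^\infty(0,\infty)$, let
\[E(N,\chi):=\frac1N\sum_\ida\chi(\ida)W(\Norm\ida/N)\ll1.\]
We take the approximate functional equation \cite[Theorem 5.3 and Proposition 5.4]{IK}, split it dyadically, and separate the weights by Mellin inversion. With $C=C(\chi)$ and a suitable $W$, this gives
\begin{equation}\label{afe}
L(1-a,\chi)\ll C^\eps+C^\eps\sum_{N=2^j\le C^{1/2+\eps}}N^a\int_{|t|\le C^\eps}|E(N,\chi\|\cdot\|^{it})|\,dt,
\end{equation}
locally uniformly in $0<a\le1/2$. Here, the dual sum is covered because its weight $C^{a-1/2}N^{1-a}$ is $O(C^\eps N^a)$.

\subsection{A Weyl bound}
Lemma \ref{weyl} follows from \eqref{afe} and the next lemma. The method is van der Corput's, which was applied to Hecke characters by S\"ohne \cite{Soehne}. We adapt the shifts to each place, in order to get a bound in terms of $C(\chi)$.

\begin{lemma}\label{corput}
If $C=C(\chi)$ and $N\ll C^{2/3}$, then $E(N,\chi)\ll N^{-1/2}C^{1/6}$.
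\end{lemma}

\begin{proof}
We may assume that $R:=NC^{-1/3}\ge1$. Let $X:=N^{1/d}$ and $T_v:=1+|t_v|$. After splitting into ideal classes and using a smooth partition of unity modulo units, it is enough to bound
\[\Sigma:=\sum_{x\in\idc}f(x),\qquad f(x):=W_0(x/X)\prod_{v\mid\infty}|x_v|^{-id_vt_v},\]
for a fixed ideal $\idc$ and a fixed $W_0\in C_c^\infty((K\otimes\R)^\times)$. Let $\mathcal{B}$ be the box with radii $cXT_v^{-1/3}$, for a small constant $c$. Averaging over shifts in $\idc\cap\mathcal{B}$ and using Cauchy's inequality, we get
\[|\Sigma|^2\ll\frac NR\sum_{h\in\idc\cap2\mathcal{B}}\Big|\sum_{x\in\idc}f(x+h)\overline{f(x)}\Big|.\]
Let $h\ne0$, $b_v:=|t_vh_v|/X$ and $b:=\prod_v(1+b_v)^{d_v}$. Then $C\Norm(h)/N\ll b\ll C^{2/3}$. In the variable $y=x_v/X$, the phase at $v$ is $\pm d_vb_v$ times the real part of $|h_v/X|^{-1}\log(1+h_v/(Xy))$. This holomorphic function has bounded derivatives, and its second derivative is bounded away from $0$. By stationary phase and integration by parts, the Fourier transform of $f(x+h)\overline{f(x)}$ at $\xi$ is
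\[\ll Nb^{-1/2}\prod_{v\mid\infty}\Big(1+\frac{X|\xi_v|}{1+b_v}\Big)^{-3}.\]
We apply Poisson summation and cover the dual ideal by translates of a box of size $b/N$. So the sum over $x$ is $O(Nb^{-1/2}+b^{1/2})$. A dyadic decomposition of each $|h_v|$ shows that $\sum_{h\ne0}\Norm(h)^{-1/2}\ll R^{1/2}$. Hence,
\[|\Sigma|^2\ll\frac NR\big(N+N^{3/2}C^{-1/2}R^{1/2}+RC^{1/3}\big)\ll NC^{1/3}+N^2C^{-1/3}\ll NC^{1/3}.\qedhere\]
\end{proof}

\subsection{Moments}
\begin{lemma}\label{moments}
Let $(a_0,p)$ be $(1/8,22)$, $(1/4,10)$ or $(3/8,6)$. For each $\delta>0$, there is $\eta>0$ such that
\[\int_\X|L(1-a,\chi)|^pQ(\chi)^{-2-\delta}\,d\chi\]
is locally bounded for $0<a<a_0+\eta$.
\end{lemma}

\begin{proof}
Let $T_v\ge1$, $Q:=\prod_vT_v$ and $C:=\prod_vT_v^{d_v}$. We first show that
\begin{equation}\label{sieve}
\int_{|t_v|\le T_v}\Big|\sum_{\Norm\ida\le N}c_\ida\chi(\ida)\Big|^2d\chi\ll(C+N)\sum_\ida|c_\ida|^2.
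\end{equation}
Insert a majorant $\prod_v\Psi(t_v/T_v)$, where $\Psi$ is a Schwartz function with compactly supported Fourier transform. By Poisson summation, the resulting integral of $\chi(\ida\idb^{-1})$ is $O(Q)$ times the number of generators $\alpha$ of $\ida\idb^{-1}$ with $\log|\alpha_v|\ll1/T_v$ for all $v\mid\infty$. This region is covered by $O(C/Q)$ translates of a box of size $1/C$. For fixed $\idb$, it contains $O((C/Q)(1+N/C))$ elements $\alpha\in\idb^{-1}$. Now \eqref{sieve} follows from $2|c_\ida c_\idb|\le|c_\ida|^2+|c_\idb|^2$.

We integrate over $T_v/2\le1+|t_v|\le T_v$, and let $N\le C^{1/2+\eps}$. By \eqref{sieve}, we have $\int|E(N,\chi)|^{2k}d\chi\ll C^\eps(1+CN^{-k})$. Note that $a_0p=3-2a_0$. If $N^{3-2a_0}\le C$, then $k=3$ and the trivial bound give
\begin{equation}\label{dyadic_moment}
N^{a_0p}\int|E(N,\chi)|^pd\chi\ll C^{1+\eps}.
\end{equation}
Otherwise, Lemma \ref{corput} shows that $|E|^{p-4}\ll N^{-a_0(p-4)/3}=N^{2a_0-1}$, and \eqref{dyadic_moment} follows with $k=2$. By \eqref{afe}, the integral of $|L(1-a,\chi)|^p$ over this region is $O(C^{1+p\eta+\eps})$. It remains to use $C\le Q^2$ and to sum over dyadic $T_v$.
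\end{proof}

\section{Proof of Theorem 3}
We show that $Z_1,\dots,Z_6$ are meromorphic for $0<\omega<1/4+\eta$, with some $\eta>0$, and that $Z_7$ is meromorphic for $0<\omega<1/4$, with natural boundary $\omega=1/4$. By Proposition \ref{decomposition}, this is enough. In this section, $s$ stays in a bounded set.

\subsection{The integrals}
For $\lambda$ of type $2$ or $3$, there is an isomorphism $\chi\mapsto\psi$ from $\Y^\lambda$ to $\X$. Under it, $\chi^n$ is a nonzero power of $\psi$ whenever $n$ is not parallel to $\lambda$.

For type $3$, we take the factor $\zeta_K(1-2w)/\zeta_K(2-4w)$ out of the integral. The remaining Euler product converges absolutely for $\omega<2/7$. By \eqref{nu}, the integrand is $O(Q(\psi)^{15\omega/2-3+\eps})$, which is integrable for $\omega<4/15$.

For types $1$ and $2$, the product $G_\chi$ is bounded for $\omega<1/3$. The Archimedean factor is $O(\Omega)$, where $\Omega:=\prod_{n\text{ long}}Q(\chi^n)^{-1}$. For small $\delta>0$, the function $\Omega^{1-\delta}$ is integrable over $\Y^\lambda$. Moreover, for $n\in V$ with $a_n\ne0$ and every $\Phi\ge0$,
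\begin{equation}\label{push}
\int_{\Y^\lambda}\Phi(\chi^n)\Omega^{1+\delta}d\chi\ll\int_\X\Phi(\psi)Q(\psi)^{-2-2\delta}d\psi.
\end{equation}
This is clear for type $2$, where $\Omega\asymp Q(\psi)^{-2}$. For type $1$, let $t:=t_v(\chi^n)$, and let $y_1,y_2,y_3$ be the values of $t_v$ at the long vectors. Their sum is $0$, so two of them are $\gg|t|$ in modulus. Hence,
\[\prod_j(1+|y_j|)^{-1}\ll(1+|t|)^{-2}\max_j(1+|y_j|)^{-1}.\]
If $n$ is long, its own index can be omitted from the maximum. Integration over the fibres of $\chi\mapsto\chi^n$ yields \eqref{push}.

We apply H\"older's inequality, \eqref{push} and Lemma \ref{moments}, with $a_0=a_n/4$ for the factor indexed by $n$. The sum of the reciprocal exponents is $9/10$ for type $1$ and $4/6+2/10+2/22$ for type $2$. Both are less than $1$. So the integrals of the absolute values are locally bounded for $0<\omega<1/4+\eta$, and $Z_1$, $Z_2$ are holomorphic there.

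\subsection{The Euler products}
We use the method of Estermann \cite{Estermann}. Given $k_0$, there are integers $e_M$, indexed by the monomials $M$ of degrees $2,\dots,k_0$ in $x$ and the $x_n$, such that $G_\p\prod_M(1-M)^{e_M}-1$ has only terms of degree greater than $k_0$. So $G_\chi$ is a finite product of integral powers of Hecke $L$-functions, times an Euler product. The latter converges absolutely if $|x|,|x_n|\le q^{-\delta}$ for all short $n$, where $\delta(k_0+1)>1$. By the table, $Z_4$, $Z_5$, $Z_6$ are meromorphic for $0<\omega<1/3$, and $Z_7$ is meromorphic for $0<\omega<1/4$.

For type $7$, let $\xi:=q^{-1/4}$ and $y:=(4s-3)\log q$. Then $q^{-1+aw}=\xi^{4-a}e^{-ay/4}$. The first factor of \eqref{Gp} is a polynomial in $\xi$ and $e^{\pm y/4}$ of the form
\[1+e^{-y}+\xi e^{-3y/4}+O(\xi^2).\]
By the implicit function theorem, it vanishes along an analytic curve $y(\xi)=\pi i+e^{\pi i/4}\xi+O(\xi^2)$. So, for large $q$, the factor $G_\p$ vanishes at the points
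\[4s-3=\frac{y(q^{-1/4})+8\pi ij}{\log q},\qquad j\in\Z.\]
The real part of the right-hand side is $\asymp q^{-1/4}/\log q$, and it is strictly decreasing in $q$.

Fix a disc centered on $\sigma=3/4$, and let $X$ be large. The primes with $X\le q\le2X$ give $\gg X/\log X$ distinct zeros in the disc with $4\sigma-3\ge\delta$, where $\delta\asymp X^{-1/4}/\log X$. Let $k_0:=\lfloor1/\delta\rfloor$. With $O(1)$ exceptions, these points are zeros of $Z_7$, unless they are zeros or poles of some $\zeta_K(k-jw)$ with $2\le k\le k_0$ and $|j|\le4k$. There are only $O(k_0^3\log k_0)=O(X^{3/4+\eps})$ such points in this part of the disc. Thus, every such disc contains infinitely many zeros of $Z_7$. Since $Z_7\ne0$, it has no meromorphic continuation to a neighborhood of any point with $\sigma=3/4$.\qed

\section{Proof of Lemma 3.1}\label{sec_zero}
The notation of this section is independent of the previous ones. The strategy, due to OpenAI \cite{OAI2}, is to bound M\"obius sums on average over sextic twists. Poisson summation turns them into sums of coefficients of the cubic theta function, whose automorphy makes the twists quadratic. The repeated use of Poisson summation goes back to Heath-Brown \cite{HB}. We allow arbitrary smooth weights at a finite set of places, so the order of the Hecke character plays no role.

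Let $F:=K(\zeta_{12})$. Let $\Sigma$ be a finite set of places of $F$, containing the Archimedean places and the divisors of $6\Delta_F$, such that the ring $\oo$ of $\Sigma$-integers is a principal ideal domain. Let $F_\Sigma:=\prod_{v\in\Sigma}F_v$ and $|x|:=\prod_{v\in\Sigma}\|x\|_v$. The lattice $\oo\subseteq F_\Sigma$ is self-dual for the $\Sigma$-component $\psi$ of the standard character $\prod_v\psi_v$ of $\mathbb{A}_F/F$. We write $\mu$ for the M\"obius function of $\oo$.

For $D>0$, let $[D]\in F_\Sigma^\times$ be $D^{1/[F:\Q]}$ at the Archimedean places and $1$ at the others. A \emph{test function} is an element $f$ of $C_c^\infty(F_\Sigma^\times)$, and we put $f_D(x):=f(x/[D])$.

\begin{proposition}\label{moebius}
For every test function $f$, we have $\sum_{n\in\oo}\mu(n)f_D(n)\ll_fD^{11/12+\eps}$.
\end{proposition}

This implies Lemma \ref{zero_free}. Indeed, let $\chi\in\X$ and $\chi':=\chi\circ N_{F/K}$. The value of $\chi'$ at the ideal $n\oo$ is a continuous character of $n\in F_\Sigma^\times$. A smooth partition of unity modulo $\oo^\times$ shows that $\sum_\ida\mu(\ida)\chi'(\ida)W(\Norm\ida/D)\ll D^{11/12+\eps}$ for every $W\in C_c^\infty(0,\infty)$, where $\ida$ runs over the ideals of $\oo$. Taking Mellin transforms, we see that $L(s,\chi')\ne0$ for $\sigma>11/12$. Since $F/K$ is Abelian, $L(s,\chi')$ is the product of $L(s,\chi)$ and other Hecke $L$-functions of $K$, and these are holomorphic for $\sigma<1$.

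\subsection{Three sums}
By the unit theorem, we can fix a generator $k$ of each nonzero ideal of $\oo$ such that the $k/[\,|k|\,]$ lie in a compact subset of $F_\Sigma^\times$. The variables $e,g,h,k,l,u$ run over these generators, unless stated otherwise, while $m,n$ run over $\oo\setminus\{0\}$. We write $X\lesssim Y$ if $X\ll\Pi^\eps Y$ for all $\eps>0$, where $\Pi\ge2$ bounds all lengths and all norms of parameters involved. By the unit theorem again, each ideal has $\lesssim1$ generators whose absolute values at $\Sigma$ are at most $\Pi^{O(1)}$.

Let $\chi_n(u):=(u/n)_6$ be the sextic residue symbol, which is $0$ unless $(u,n)=1$. Note that $\chi_n(-1)=1$. By the reciprocity law, $\chi_n(u)$ and $\chi_u(n)$ differ by a bicharacter of the finite group $F_\Sigma^\times/F_\Sigma^{\times6}$. For squarefree $n$, let
\[\gamma_j(n):=|n|^{-1/2}\sum_{x\bmod n}\chi_n(x)^j\psi(x/n).\]
If $mn$ is squarefree, then
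\begin{equation}\label{twisted}
\gamma_j(mn)=\gamma_j(m)\gamma_j(n)\chi_m(n)^j\chi_n(m)^j.
\end{equation}
Let $\tau(nk^3):=\gamma_4(n)|k|^{1/2}$ for squarefree $n$, and let $\tau(m):=0$ if $m$ is not of this form.

A family of test functions is \emph{bounded} if it has a common compact support, is invariant under a common open subgroup at the finite places, and has uniformly bounded derivatives of each order. We enlarge such families so that they are stable under multiplication by characters of $F_\Sigma^\times/F_\Sigma^{\times6}$. With suprema over a bounded family, and with $0\ne r\in\oo$, we define
\begin{align*}
A_u(D)&:=D^{-1/2}\sup_f\Big|\sum_n\mu(n)\chi_n(u)f_D(n)\Big|,\\
B_{h,r}(D)&:=D^{-1/2}\sup_f\Big|\sum_n\mu(n)\gamma_1(n)\overline{\chi_n(h)}\chi_n(r)f_D(n)\Big|,\\
T_{h,r}(D)&:=D^{-1/2}\sup_f\Big|\sum_n\tau(n)\overline{\chi_n(h)}\chi_n(r)f_D(n)\Big|,
\end{align*}
and $A_u^*(D):=\sup_{D'\le D}A_u(D')$. These depend only on the ideals generated by $u,h,r$, and they vanish for small $D$. In any inequality between them, the family on the left is arbitrary, and the family on the right depends on it.

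We need three remarks on separating variables. Each member of a bounded family can be written as $f=\int\hat f(\xi)f_0\xi\,d\xi$. Here, $f_0$ is a fixed test function, $\xi$ runs over characters of $F_\Sigma^\times$, and $|\hat f(\xi)|\le\rho(\xi)^2$ for a fixed rapidly decreasing $\rho$. The functions $\rho(\xi)f_0\xi$ again form a bounded family. This gives the first two remarks, and the third is the uniform boundedness principle.
\begin{enumerate}[(a)]
\item The supremum over $f$ can be moved outside a sum of squares.
\item For $\mathcal{K}$ in a bounded family on $(F_\Sigma^\times)^2$, we have
\[\sum_{n,m}c(n)\overline{c(m)}\mathcal{K}(n/[D],m/[D])\ll\sup_f\Big|\sum_nc(n)f_D(n)\Big|^2.\]
\item A bound for a sum of squares that holds for each $f$, with a constant independent of the other parameters, holds uniformly on bounded families.
\end{enumerate}

\begin{lemma}
With $k$ restricted to $|k|^3\ll D$, we have
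\begin{equation}\label{cubes}
T_{h,r}(D)\ll\sum_k\frac{B_{h,r}(D/|k|^3)}{|k|},\qquad B_{h,r}(D)\ll\sum_k\frac{T_{h,r}(D/|k|^3)}{|k|}.
\end{equation}
Moreover,
\begin{equation}\label{sixth}
A^*_{ul^6}(D)\lesssim A^*_u(D).
\end{equation}
\end{lemma}

\begin{proof}
Let $n$ be squarefree. Then $\gamma_j(n)$ is a product of normalized Gauss sums $g_j$ over the residue fields of the primes $p\mid n$, with additive characters independent of $j$. In each of these fields, $g_2g_4=1$, and the Hasse--Davenport relation gives $g_1g_4=\overline{\chi_p(4)}g_2g_3$. Also $g_2^3=J_p|p|^{-1/2}$, where $J_p:=\sum_x\chi_p(x(1-x))^2$. Hence,
\[\mu(n)\gamma_1(n)=\gamma_4(n)\cdot\overline{\chi_n(4)}\gamma_3(n)\prod_{p\mid n}\big(-J_p|p|^{-1/2}\big).\]
The factor $\overline{\chi_n(4)}\gamma_3(n)$ depends only on the class of $n$ in $F_\Sigma^\times/F_\Sigma^{\times6}$, by reciprocity and the product formula for quadratic Gauss sums \cite{Weil2}. By \cite{Weil1}, $p\mapsto-J_p$ is a Hecke character unramified outside $3$. Explicitly, $-J_p$ is the generator congruent to $1$ modulo $3$ of the norm of the prime ideal to $\Q(\sqrt{-3})$. So the last product is a continuous unitary character of $n\in F_\Sigma^\times$. Both factors can be absorbed in the test function, and we may replace $\mu\gamma_1$ by $\mu^2\gamma_4$ in $B_{h,r}$. Now \eqref{cubes} follows from the definition of $\tau$ and M\"obius inversion.

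For \eqref{sixth}, we use $\mu(n)1_{(n,l)=1}=\sum_{k\mid n,\,k\mid l^\infty}\mu(n/k)$ and $\sum_{k\mid l^\infty}|k|^{-1/2}\lesssim1$.
\end{proof}

\subsection{Poisson summation}
\begin{lemma}
Let $H\ge1$, and let $H':=c_0D^2|e|/(H|g|^2)$, with a large constant $c_0$. Then
\begin{align}
\sum_{|u|\le H}A_u(D)^2&\lesssim H+\frac HD\sum_{|gl|\ll D}\sum_{e\mid g}\frac1{|el|}\sum_{|h|\le H'}B_{h,el^2g^6}(D/|gl|)^2,\label{AB}\\
\sum_{|h|\le H}B_{h,r}(D)^2&\lesssim H+\frac HD\sum_{|u|\ll D^2/H}A^*_{ur}(D)^2.\label{BA}
\end{align}
\end{lemma}

\begin{proof}
Let $|c(n)|\le1$ be supported on squarefree $n$. We estimate
\[\mathcal{S}:=\frac1D\sum_{u\in\oo}\Phi(u/[H])\Big|\sum_nc(n)\chi_n(u)f_D(n)\Big|^2.\]
Here, $\Phi\ge0$ is a Schwartz--Bruhat function on $F_\Sigma$ that is at least $1$ on a large compact set, and $\hat\Phi$ has compact support. We open the square and write the two variables as $gn$ and $gm$, with $(n,m)=1$. The character $\chi_n\overline{\chi_m}$ is primitive modulo $nm$. We detect $(u,g)=1$ by M\"obius inversion. By Poisson summation, the sum over $u$ equals
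\[\sum_{e\mid g}\mu(e)\frac{H\,(\chi_n\overline{\chi_m})(e)}{|e||nm|^{1/2}}\chi_n(m)\overline{\chi_m(n)}\gamma_1(n)\overline{\gamma_1(m)}\sum_{h\in\oo}(\overline{\chi_n}\chi_m)(h)\hat\Phi\Big(\frac{h[H]}{enm}\Big).\]
The term $h=0$ occurs only if $n$ and $m$ are units, and it contributes $\lesssim H$ to $\mathcal{S}$. The other terms have $|h|\le H'$, and each ideal $h\oo$ occurs $\lesssim1$ times.

We replace $\chi_n(m)\overline{\chi_m(n)}$ by the reciprocity bicharacter. Then we detect $(n,m)=1$ by a sum over $l\mid(n,m)$ and replace $n,m$ by $ln,lm$. The weights $f$, $\hat\Phi$, $|nm|^{-1/2}$ and the bicharacter give a bounded family of kernels. By \eqref{twisted} and (b),
\begin{multline*}
\mathcal{S}\lesssim H+\frac HD\sum_{|gl|\ll D}\sum_{e\mid g}\frac1{|el|}\\
\times\sum_{|h|\le H'}\frac{|gl|}D\sup_f\Big|\sum_nc(gln)\gamma_1(n)\chi_n(el^2)\overline{\chi_n(h)}f_{D/|gl|}(n)\Big|^2.
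\end{multline*}
With $c=\mu$ and (a), this is \eqref{AB}.

For \eqref{BA}, we use the complex conjugate of this inequality, with the letters $u$ and $h$ interchanged, for $c(n)=\mu(n)\gamma_1(n)\chi_n(r)$. By \eqref{twisted}, $c(gln)$ equals $c(gl)c(n)\chi_n(g^2l^2)$, up to the bicharacter. The Gauss sums in $n$ cancel, and the last line becomes
\[\sum_{|u|\le H'}A_{ur(g^2/e)l^6}(D/|gl|)^2.\]
We remove $l^6$ by \eqref{sixth}. The element $u':=ug^2/e$ satisfies $|u'|\ll D^2/H$. Since $e\mid g\mid u'$, each ideal $u'\oo$ arises from $\lesssim1$ triples $(u,g,e)$.
\end{proof}

\subsection{The cubic theta function}
We use two published results. The first is the quadratic large sieve over number fields, due to Goldmakher and Louvel \cite{GL} and, over $\Q$, to Heath-Brown \cite{HB}. If $h$ and $k$ run over squarefree elements, one for each ideal, then
\begin{equation}\label{quadratic}
\sum_{|h|\le H}\Big|\sum_{|k|\le M}c_k\chi_h(k)^3\Big|^2\lesssim(H+M)\sum_k|c_k|^2.
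\end{equation}
The choice of generators is irrelevant, since $\oo^\times/\oo^{\times2}$ is finite.

The second is the cubic theta representation. It was discovered by Patterson \cite{Patterson} over $\Q(\sqrt{-3})$; for general $F$, see Deligne \cite{Deligne} and Kazhdan and Patterson \cite[Sections I.2--I.4, I.6, II.1, II.2]{KP}. We normalize the cubic Hilbert symbols by $(x,p)_p=\chi_p(x)^2$, for units $x$ at $p\notin\Sigma$. For $g=\mat abcd$, let $X(g):=c$ if $c\neq0$ and $X(g):=d$ otherwise. The threefold cover of $\GL_2(F_v)$ with twisting parameter $-1$ in \cite{KP} is given by
\[{\bf s}(g){\bf s}(g')=\Big(\frac{X(gg')}{X(g)},\frac{X(gg')}{X(g')\det g}\Big)_v(\det g,\det g')_v^{-1}\,{\bf s}(gg').\]
Let ${\bf n}(x):={\bf s}\mat1x01$ and ${\bf t}(y):={\bf s}\mat y001$, so ${\bf t}(x){\bf t}(y)=(x,y)_v^{-1}{\bf t}(xy)$. The section ${\bf s}$ embeds the scalars in the center, and the product of the local sections splits the adelic cover over $\GL_2(F)$. For $p\notin\Sigma$, the cover splits over the standard maximal compact subgroup. For $g$ of determinant $1$ with $c\ne0$, this splitting is $(a,c)_p{\bf s}(g)$ if $p\mid c$, and ${\bf s}(g)$ otherwise.

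The residues of Eisenstein series form a genuine unitary automorphic representation with the following properties.
\begin{enumerate}[(i)]
\item It is trivial on the scalars, unramified outside $\Sigma$, and has nonzero Whittaker coefficients. For cubes $y$, the element ${\bf t}(y)$ acts by $\|y\|^{1/3}$ on its constant terms, and on its Jacquet modules at the finite places.
\item At $p\notin\Sigma$, its Whittaker model is unique. The normalized spherical Whittaker function $W_p({\bf t}(y))$ vanishes unless $y$ is integral, and for $j\ge0$ it equals
\[|p|^{-j},\qquad|p|^{-j-1}\sum_{x\bmod p}\chi_p(x)^4\psi_p(xp^{3j}/y),\qquad0,\]
according as $\operatorname{ord}_py$ is $3j$, $3j+1$ or $3j+2$.
\end{enumerate}

\begin{lemma}\label{voronoi}
For each test function $f$, there is a smooth function $f^*$ on $F_\Sigma^\times$ with the following properties. It is invariant under an open subgroup at the finite places, and all its invariant derivatives are $O_A(\prod_{v\in\Sigma}(1+\|x\|_v)^{-A})$. For $a,a',c\in\oo$ with $c\ne0$ and $aa'\equiv1\bmod c$, we have
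\begin{multline*}
D^{-1/2}\sum_m\tau(m)\psi(am/c)f_D(m)\\
=\zeta\chi_c(a)^2\Big(\rho+\sum_m\frac{\tau(m)}{|m|^{1/2}}\psi(-a'm/c)(m,c)_\Sigma^2f^*(m[D]/c^2)\Big).
\end{multline*}
Here, $(\cdot,\cdot)_\Sigma:=\prod_{v\in\Sigma}(\cdot,\cdot)_v$, the numbers $\zeta$ and $\rho$ do not depend on $a$, and $|\zeta|=1$, $\rho\ll(D/|c|^2)^{1/3}$.
\end{lemma}

\begin{proof}
Let $\vartheta$ be a smooth form in the representation that is spherical outside $\Sigma$, restricted to the cover of $\GL_2(F_\Sigma)$. By (ii) and the Chinese remainder theorem, $\prod_{p\notin\Sigma}W_p({\bf t}(m))=\tau(m)|m|^{-1/2}$. So the Fourier expansion is
\begin{equation}\label{fourier}
\vartheta({\bf n}(x)g)=\vartheta_0(g)+\sum_m\frac{\tau(m)}{|m|^{1/2}}\psi(mx)W({\bf t}(m)g),
\end{equation}
with a Whittaker function $W$ at $\Sigma$. Comparing the two splittings, we find
\begin{equation}\label{automorphy}
\vartheta({\bf s}(\gamma)g)=\chi_c(a)^2\vartheta(g)\qquad\text{for }\gamma=\mat abc{a'}\in\SL_2(\oo),\ c\ne0.
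\end{equation}

After a right translation, $W({\bf t}(y))$ is nonzero near any given $y$. Averaging the right translates by ${\bf n}(x)$ against a Schwartz--Bruhat function, we can multiply $W({\bf t}(y))$ by any test function. This annihilates $\vartheta_0({\bf t}(y))$, since test functions vanish at $0$. By a partition of unity, we may assume that $W({\bf t}(y))=|y|^{1/2}f(y)$ and $\vartheta_0({\bf t}(y))=0$.

Let ${\bf w}_c:={\bf s}\mat0{-1/c}c0$ and $f^*(y):=W({\bf t}(y){\bf w}_1)$. The bounds for $f^*$ are the usual ones for Whittaker functions of smooth vectors. Boundedness as $y_v\to0$ follows from (i) at a finite place. At a complex place, it holds because the cover splits and the local representation is unitary.

We have ${\bf s}(\gamma)={\bf n}(a/c){\bf w}_c{\bf n}(a'/c)$, so \eqref{automorphy} gives
\[\vartheta\big({\bf n}(a/c){\bf t}(1/[D])\big)=\chi_c(a)^2\vartheta\big({\bf n}(-a'/c){\bf w}_c^{-1}{\bf t}(1/[D])\big).\]
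Up to a scalar and a cube root of unity, ${\bf w}_c^{-1}{\bf t}(1/[D])$ equals ${\bf t}([D]/c^2){\bf w}_1$. We insert \eqref{fourier} on both sides and note that $[D]$ is a cube. The bound for the constant term $\rho$ follows from (i).
\end{proof}

\begin{lemma}\label{theta}
Let $H\ge1$, and let $R$ be the norm of the radical of $r$. Then
\[\sum_{|h|\le H}T_{h,r}(D)^2\lesssim H+D+H^2R^2/D.\]
\end{lemma}

\begin{proof}
By reciprocity, (a) and (c), we may fix $f$ and replace the twist by $\eta(n):=\overline{\chi_h(n)}\chi_r(n)$. Write $h\oo=h_1h_2\oo$, where $h_1$ is the product of the primes $p\nmid r$ with $\operatorname{ord}_ph=1$. Let $c_2$ be the radical of $h_2r$. Then $|c_2|^2\le R^2|h_2|$, and $\eta=\prod_p\eta_p$ is a character modulo $h_1c_2$. Its components at $p\mid c_2$ do not depend on $h_1$.

For squarefree $c$ and a character $\xi$ modulo $c$, let $G_c(\xi,n):=\sum_{a\in(\oo/c)^\times}\overline{\xi(a)}\psi(an/c)$. Up to a root of unity independent of $n$, this is the product of the $G_p(\xi_p,n)$ over $p\mid c$. If $\xi_p\ne1$, then $G_p(\xi_p,n)=\xi_p(n)G_p(\xi_p,1)$, and $|G_p(\xi_p,1)|=|p|^{1/2}$. For the trivial character, we have $1_{p\nmid n}=1-|p|^{-1}-|p|^{-1}G_p(1,n)$. Hence, $\eta(n)$ is a linear combination of $\lesssim1$ sums $G_c(\eta_c,n)$, with coefficients of modulus at most $|c|^{-1/2}$. Here, $c=h_1c_3$ with $c_3\mid c_2$, and $\eta_c:=\prod_{p\mid c}\eta_p$.

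Lemma \ref{voronoi} replaces $G_c(\eta_c,n)$ by $G_c(\overline{\eta_c}\chi_c^2,-m)$, where $m=0$ gives the coefficient of $\rho$. This constant term contributes $\lesssim D^{1/3}$. It vanishes if some $p\nmid r$ has $\operatorname{ord}_ph\in\{1,2\}$, because then $p\mid c$ and $\overline{\eta_p}\chi_p^2\ne1$. There remain $\lesssim H^{1/3}$ values of $h$, which contribute $\lesssim H^{1/3}D^{2/3}\le H+D$ to the sum of squares.

At $p\mid h_1$, the character $\overline{\eta_p}\chi_p^2=\chi_p^3$ is quadratic. So, up to bounded factors, the other terms are
\begin{equation}\label{dual}
\sum_m\frac{\tau(m)}{|m|^{1/2}}\beta(m)\chi_{h_1}(m)^3(m,c)_\Sigma^2f^*(m[D]/c^2),
\end{equation}
where $\beta$ does not depend on $h_1$ and $|\beta(m)|\le|\gcd(m,c_2)|^{1/2}$. We fix $h_2$, $c_3$, the class of $h_1$ modulo $F_\Sigma^{\times6}$, and a range $|h_1|\asymp H_1\le H/|h_2|$. Then $x:=h_1/[H_1]$ lies in a compact set. Fourier expansion in $x$ separates $h_1$ from $m$ in $f^*$, by the bounds for its derivatives. By its decay, we may restrict to $|m|\lesssim H_1^2|c_2|^2/D$, with $\lesssim1$ values of $m$ for each ideal, at the cost of a negligible error.

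For $m=nk^3$ with $n$ squarefree, the coefficient of $\chi_{h_1}(m)^3$ in \eqref{dual} is
\[\ll\frac{|\gcd(k,c_2)|^{1/2}}{|k|}\cdot\frac{|\gcd(n,c_2)|^{1/2}}{|n|^{1/2}}.\]
The sum of the first factor over $k$ is $\lesssim1$, and so is the sum of the squares of the second factor over $n$. We apply Minkowski's inequality in $k$ and \eqref{quadratic} in $n$. The sum over $h_1$ of the squared moduli of \eqref{dual} is then
\[\lesssim H_1+H_1^2|c_2|^2/D\le(H+H^2R^2/D)/|h_2|.\]
Finally, $\sum|h_2|^{-1}\lesssim1$, because $h_2$ is squarefull away from $r$.
\end{proof}

\subsection{The iteration}
For $0<\theta\le1$, let $P(\theta)$ be the assertion that, for every bounded family and all $H,D\ge1$,
\[\sum_{|u|\le H}A_u(D)^2\lesssim H+D^{1+\theta}.\]
By a dyadic decomposition, it implies the same bound for $A_u^*$. By monotonicity, it is enough to verify it for $H\ge D^{1+\theta}$. The assertion $P(1)$ holds, since the sum over $h$ in \eqref{AB} is empty for $H>c_0D^2$.

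\begin{lemma}\label{iteration}
Let $\theta':=1/2$ if $\theta=1$, and $\theta':=\theta/(1+2\theta)$ if $\theta\le1/2$. Then $P(\theta)$ implies $P(\theta')$.
\end{lemma}

\begin{proof}
Let $H\ge D^{1+\theta'}$. In \eqref{AB}, we fix $g$ and $e$ with $H'\ge1$, and a range $|l|\asymp L$. For $1\ll D'\ll D/(|g|L)$, we put
\[\mathcal{B}(D'):=\frac1L\sum_{|l|\asymp L}\sum_{|h|\le H'}B_{h,el^2g^6}(D')^2,\]
and we define $\mathcal{T}(D')$ in the same way. Let $\Delta:=D|e|/|g|$. It is enough to show that $\mathcal{B}(D')\lesssim\Delta$, since then \eqref{AB} is $\lesssim H\sum_{|g|\ll D}\sum_{e\mid g}|g|^{-1}\lesssim H$. By \eqref{cubes} and Minkowski's inequality, this follows if $\mathcal{T}(D')\lesssim\Delta$ for all $D'$ in the above range.

We apply \eqref{BA}, remove $g^6$ by \eqref{sixth}, and combine $uel^2$ into one variable. Each of its values occurs $\lesssim1$ times, so $P(\theta)$ gives
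\[\mathcal{B}(D')\lesssim H'+\frac{H'}{D'L}\Big(\frac{D'^2|e|L^2}{H'}+D'^{1+\theta}\Big)\ll\Delta+\frac{H'D'^\theta}L.\]
This bound increases with $D'$, so by \eqref{cubes} it holds for $\mathcal{T}(D')$ as well. On the other hand, Lemma \ref{theta} applies with $R\ll|g|L$. With $Y:=H'|g|\ll D^{1-\theta'}|e|/|g|$, we obtain
\[\mathcal{T}(D')\lesssim\Delta+\min\Big\{\frac{YD'^\theta}L,\frac{Y^2L^2}{D'}\Big\}.\]
We bound the minimum by a weighted geometric mean. If $\theta=1$, the weights $2/3$ and $1/3$ give $Y^{4/3}D'^{1/3}\ll\Delta$. If $\theta\le1/2$, the weights $1/(1+\theta)$ and $\theta/(1+\theta)$ give
\[Y^{(1+2\theta)/(1+\theta)}L^{(2\theta-1)/(1+\theta)}\ll Y^{1/(1-\theta')}\ll\Delta.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{moebius}]
By Lemma \ref{iteration}, $P(\theta)$ holds for $\theta=1/2,1/4,1/6,\dots$, so
\[\sum_{|u|\le D}A_u(D)^2\ll D^{1+\eps}.\]
We keep only the terms $u=p^6$, for primes $p$ with $D^{1/6}/2<|p|\le D^{1/6}$. For large $D$, there are $\gg D^{1/6}/\log D$ of them, so one of them satisfies $A_{p^6}(D)\ll D^{5/12+\eps}$. Since $\chi_n(p^6)=1_{p\nmid n}$, we conclude that
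\[\sum_n\mu(n)f_D(n)\ll D^{1/2}A_{p^6}(D)+D/|p|\ll D^{11/12+\eps}.\qedhere\]
\end{proof}

\end{document}
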